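# Optimal Derandomization of Edge Sampling and of Parallel Basis Finding in Regular Matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Putterman, Vadhan and Zaripov proved that an $m$-edge graph with minimum cut at least a large constant times $\log m$ stays connected under exactly $O(\log m)$-wise independent edge sampling. This takes $\Theta(\log^2 m)$ random bits. They also gave a special distribution using $O(\log m\log\log m)$ bits. We prove that every $1/\mathrm{poly}(m)$-*almost* $O(\log m)$-wise independent distribution suffices, and that it preserves the minimum cut up to a constant factor. This gives the optimal seed length $O(\log m)$. We also give a uniform deterministic algorithm that finds a basis of any regular matroid in the optimal $O(\log m)$ rounds of polynomially many independence queries. This is new even for graphic and cographic matroids.

## 1. Introduction

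Graphs may have parallel edges, and logarithms are base 2. For real $\lambda>0$, a graph is *$\lambda$-edge-connected* if it has at least two vertices and every cut has at least $\lambda$ edges. A set $D$ *connects* a graph $H$ if $(V(H),D\cap E(H))$ is connected.

We identify $x\in\{0,1\}^E$ with its support. A random $x$ is *$(k,\varepsilon,p)$-independent* if every set of at most $k$ coordinates is within total variation distance $\varepsilon$ of independent Bernoulli$(p)$ bits. A random set is *explicit* if it is computed in polynomial time from a uniform seed.

### Previous results

**Sampling.** Let $G$ have $m$ edges and be $\kappa\log m$-edge-connected, for a large constant $\kappa$. Putterman, Vadhan and Zaripov [PVZ] showed that each of the following connects $G$ with probability $1-1/\mathrm{poly}(m)$:

- every $(O(\log m),0,1/2)$-independent sample;
- a particular explicit sample with marginals at most $1/2$ and seed length $O(\log m\log\log m)$.

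The first result uses the spectral sparsification theorem of [DMVZ]. For the dual problem of destroying all cycles in a graph of large girth, [PVZ] showed that almost independence is enough.

**Basis finding.** Karp, Upfal and Wigderson [KUW] asked how many rounds of independence queries are needed to find a basis of an $m$-element matroid. With $\mathrm{poly}(m)$ queries per round, Khanna, Putterman and Song [KPS] proved that graphic matroids require $\Omega(\log m)$ rounds, even with randomness. To my knowledge, the best upper bounds were as follows.

| Matroids | Algorithm | Rounds | Queries | Source |
|---|---|---|---|---|
| graphic | deterministic, non-uniform | $O(\log m)$ | $\mathrm{poly}(m)$ | [KPS] |
| cographic | randomized | $O(\log m)$ | $\mathrm{poly}(m)$ | [KPS] |
| regular | randomized | $O(\log m)$ | $\mathrm{poly}(m)$ | [CCZ] |
| graphic | deterministic, uniform | $O(\log m\log\log m)$ | $\mathrm{poly}(m)$ | [PVZ] |
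| cographic | deterministic, uniform | $O(\log m\log\log m)$ | $m^{O(\log\log m)}$ | [PVZ] |
| **regular** | **deterministic, uniform** | $O(\log m)$ | $\mathrm{poly}(m)$ | **Theorem 4** |

For cographic matroids, [PVZ] left open whether a uniform deterministic algorithm can achieve even $\mathrm{polylog}(m)$ rounds with $\mathrm{poly}(m)$ queries.

### New results

Throughout, $0<\delta\le 1/2$ and $m\ge2$.

**Theorem 1.** For every $p\in(0,1)$ there is a constant $\kappa$ with the following property. Let $G$ be a $\lambda$-edge-connected graph on $n$ vertices, let $L=\log(n/\delta)$, and suppose $\lambda\ge\kappa L$. If $x$ is $(\kappa L,2^{-\kappa L},p)$-independent, then the sampled subgraph is $(\lambda/\kappa)$-edge-connected with probability at least $1-\delta$.

Naor and Naor [NN] construct explicit $(k,\varepsilon,1/2)$-independent strings of length $m$ from $O(k+\log(1/\varepsilon)+\log\log m)$ bits. Complementing the whole string with probability $1/2$ makes the marginals exactly $1/2$. So Theorem 1 gives seed length
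$$O(\log(n/\delta)+\log\log m),$$
and Proposition 8 shows that both terms are necessary. For $\delta=1/\mathrm{poly}(m)$ the seed length is $O(\log m)$. This improves both connectivity theorems of [PVZ].

Let $\mathcal R$ be the class of binary matroids that do not have both the Fano matroid $F_7$ and its dual $F_7^*$ as minors. It is closed under minors and duality. It contains all regular matroids, hence all graphic and cographic ones. It also contains the max-flow min-cut matroids, which are the binary matroids with no $F_7^*$ minor.

The *girth* and *cogirth* of a matroid are the least sizes of a circuit and of a cocircuit, and are infinite if there is none.

**Theorem 2.** For every $p\in(0,1)$ there is a constant $\kappa$ with the following property. Let $M\in\mathcal R$ have $m$ elements, let $L=\log(m/\delta)$, and let $x$ be $(\kappa L,2^{-\kappa L},p)$-independent.

1. If $M$ has cogirth at least $\kappa L$, then $x$ spans $M$ with probability at least $1-\delta$.
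2. If $M$ has girth at least $\kappa L$, then $x$ is an independent set of $M$ with probability at least $1-\delta$.

The next theorem handles small sampling rates and isolates short circuits.

**Theorem 3.** Given $m$, $\delta$ and an integer $1\le g\le m$, there is an explicit random set $D\subseteq[m]$ with seed length $O(\log(m/\delta))$ and marginals $O(\log(m/\delta)/g)$ such that the following hold for every $M\in\mathcal R$ with ground set $E\subseteq[m]$ and girth at least $g$.

1. The set $E\setminus D$ is independent with probability at least $1-\delta$.
2. Let $C$ be a circuit with $|C|\le 3g/2$. Then $\Pr[D\cap C=\emptyset]>0$. Conditioned on this event, $C$ is the only circuit in $E\setminus D$ with probability at least $1-\delta$.

For cographic $M$, part 1 says that $D$ connects any given $g$-edge-connected graph with probability at least $1-\delta$.

**Theorem 4.** A uniform deterministic polynomial-time algorithm finds a basis of any $m$-element matroid in $\mathcal R$ using $O(\log m)$ rounds of $\mathrm{poly}(m)$ independence queries.

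This matches the lower bound of [KPS] and answers the question of [PVZ]. The constants, including the exponents of the polynomials, are large and have not been optimized.

### Ideas and credit

As in [PVZ], we repeatedly contract well-connected pieces of the graph. Our pieces are weak expanders, in the spirit of Komlós and Szemerédi [KS] and of Alev, Anari, Lau and Oveis Gharan [AALO], who used mild expansion to bound effective resistance. We need the stronger fact that the pieces carry flows of small $\ell_{3/2}$ norm.

The main new step, in Section 3, composes these flows along a tree that is cut off when the weights become small. It yields a low-degree polynomial that detects disconnection. Because $3/2<2$, one estimate bounds both its expectation and the sum of the absolute values of its coefficients.

Section 4 reduces matroids to graphs using Seymour's decomposition, which was used for counting circuits in [GV, CCZ]. Section 5 uses an operator version of the two-sided expander-walk bounds of [AFWZ]; see [GLSS] for related matrix bounds. The algorithm in Section 6 is the circuit-deletion scheme of [KPS], run with our explicit queries.

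## 2. Cores and flows

Write $e(S)$ for the number of edges inside $S$, and $e(S,S')$ for the number between $S$ and $S'$. For real $a>0$, an *$a$-core* is a loopless graph with at least two vertices in which every partition of the vertices into nonempty sets $S,S'$ satisfies
$$e(S,S')\ \ge\ a+\tfrac17\,a^{1/4}\min\{e(S),e(S')\}^{3/4}.\tag{1}$$
Deleting at most $a$ edges from a $2a$-core leaves an $a$-core.

**Lemma 5.** Let $G$ be $4a$-edge-connected. There are $a$-cores whose edge sets are pairwise disjoint subsets of $E(G)$, such that any set connecting all of them connects $G$.

*Proof.* Discard loops. Let $\psi(t)=t+t^{3/4}$, which is increasing and subadditive. Choose an inclusion-minimal vertex set $U$ with
$$|U|\ge2\quad\text{and}\quad\psi(e(U)/a)\ge 2(|U|-1).$$
Such a set exists because $G$ has at least $2a|V(G)|$ edges. Every nonempty proper subset $S$ of $U$, including a singleton, has $\psi(e(S)/a)\le2(|S|-1)$.

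Partition $U$ into nonempty sets $S,S'$ with $e(S)\le e(S')$. Put $s=e(S)/a$, $t=e(S')/a$ and $y=e(S,S')/a$. Then
$$\psi(y)+\psi(s+t)\ge\psi(s+t+y)\ge\psi(s)+\psi(t)+2 .$$
The quantity $(s+t)^{3/4}-t^{3/4}$ is nonincreasing in $t$, and $t\ge s$. Hence
$$\psi(y)\ge 2+(2-2^{3/4})s^{3/4}\ge2+\tfrac27s^{3/4}.$$
In particular $y\ge1$, so $\psi(y)\le2y$ and $y\ge1+\frac17s^{3/4}$. Thus $G[U]$ is an $a$-core.

If $U=V(G)$ we are done. Otherwise, contracting $U$ gives a smaller $4a$-edge-connected graph, to which we apply induction. A set that connects both $G[U]$ and the contracted graph connects $G$. ∎

Orient the edges arbitrarily. For a real function $\phi$ on the vertices, let $\nabla\phi(e)$ be its value at the head of $e$ minus its value at the tail.

**Lemma 6.** Let $u,v$ be vertices of an $a$-core $H$. There is $\theta\in\mathbb R^{E(H)}$ such that $\phi(u)-\phi(v)=\langle\theta,\nabla\phi\rangle$ for all $\phi$, and
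$$\max_e|\theta_e|\le 1/a,\qquad \sum_e|\theta_e|^{3/2}\le270\,a^{-1/2}.\tag{2}$$
Consequently $(\phi(u)-\phi(v))^2\le(270/a)\|\nabla\phi\|_2^2$ for all $\phi$.

*Proof.* The set $\mathcal K$ of vectors satisfying (2) is compact and convex. We must show that $\mathbf 1_u-\mathbf 1_v\in\nabla^{\mathsf T}\mathcal K$. By the separating hyperplane theorem, it suffices to find, for each $\phi$, some $\theta\in\mathcal K$ with $\langle\theta,\nabla\phi\rangle\ge\phi(u)-\phi(v)$.

Fix $\phi$. For $t\in[\min\phi,\max\phi)$, let $S_t=\{\phi>t\}$, and let $b(t)\ge a$ be the number of edges leaving $S_t$. An edge $e$ crosses this level cut exactly when $t$ lies in an interval $I_e$ of length $|\nabla\phi(e)|$. For edges with $\nabla\phi(e)\ne0$, put
$$b_e=\min_{t\in I_e}b(t),\qquad\theta_e=\operatorname{sign}(\nabla\phi(e))/b_e .$$
Put $\theta_e=0$ on the other edges. Then $|\theta_e|\le1/a$, and
$$\langle\theta,\nabla\phi\rangle\ \ge\ \sum_e\int_{I_e}\frac{dt}{b(t)}\ =\ \max\phi-\min\phi .$$

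For $y\ge1$, let $N(y)$ count the edges with $b_e\le ay$. Each of them crosses a level cut of size at most $ay$. By (1), such a cut has a side containing at most $a(7y)^{4/3}\le14ay^{4/3}$ edges. Call such a side small.

Among these cuts, consider those for which $S_t$ is small. The sets $S_t$ are nested, so every edge crossing one of these cuts has an endpoint in the largest such $S_t$. There are at most $14ay^{4/3}+ay$ such edges. The same bound holds for the cuts whose other side is small. Therefore $N(y)\le30ay^{4/3}$, and
$$\sum_e|\theta_e|^{3/2}=a^{-3/2}\int_1^\infty\tfrac32y^{-5/2}N(y)\,dy\le45a^{-1/2}\int_1^\infty y^{-7/6}dy=270a^{-1/2}.$$
So $\theta\in\mathcal K$, as required.

Finally, (2) implies $\|\theta\|_2^2\le270/a$, and Cauchy–Schwarz gives the last assertion. ∎

## 3. Almost independence preserves connectivity

**Proposition 7.** Let $k\ge1$ be an integer. Let $G$ be $(10^7k/p)$-edge-connected with at most $m$ edges, and let $x$ be $(2k,\varepsilon,p)$-independent. Then
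$$\Pr[x\text{ does not connect }G]\ \le\ m2^{-k}+2\varepsilon m^3(2/p)^{2k}.$$

*Proof.* Put $K=k/p$ and $a=10^6K$. By Lemma 5 and a union bound over edge-disjoint cores, it suffices to prove the bound for a $2a$-core $H$, with $h=|E(H)|$ in place of $m$.

**Step 1: a weighted tree for each edge.** Fix $e\in E(H)$. We build a rooted tree whose nodes are sequences $\gamma=(e_1,\dots,e_j)$ of distinct edges of $H$. Write $|\gamma|=j$ and $\operatorname{end}(\gamma)=e_j$. The root is the empty sequence, and its end is defined to be $e$.

Each node has a real weight $w(\gamma)$, and the root has weight 1. Put
$$s(\gamma)=K^{|\gamma|}|w(\gamma)|.$$
We maintain the invariant $s(\gamma)\le4^{-|\gamma|}$.

If $s(\gamma)\le4^{-k}$, then $\gamma$ is a leaf. Otherwise $|\gamma|<k$, so deleting the edges of $\gamma$ from $H$ leaves an $a$-core. Apply Lemma 6 in that core to the endpoints of $\operatorname{end}(\gamma)$. This gives $\theta^\gamma$ with
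$$\nabla\phi(\operatorname{end}(\gamma))=\sum_{e'\notin\gamma}\theta^\gamma_{e'}\nabla\phi(e')\quad\text{for all }\phi,\tag{3}$$
$$K\max_{e'}|\theta^\gamma_{e'}|\le\tfrac14,\qquad K^{1/2}\sum_{e'}|\theta^\gamma_{e'}|^{3/2}\le\tfrac12 .\tag{4}$$
The children of $\gamma$ are the sequences $\gamma e'$ with $e'\notin\gamma$, and $w(\gamma e')=w(\gamma)\theta^\gamma_{e'}$. The first bound in (4) maintains the invariant.

The tree has depth at most $k$ and does not depend on $x$. Let $\mathcal L_e$ be its set of leaves.

**Step 2: two bounds on the leaf weights.** Let $\mu(\gamma)=|w(\gamma)|\,s(\gamma)^{1/2}$. By the second bound in (4), the children of $\gamma$ have total $\mu$ at most $\mu(\gamma)/2$. The root has $\mu=1$, so all other nodes together have total $\mu$ at most 1. The root is not a leaf, so
$$\sum_{\gamma\in\mathcal L_e}K^{|\gamma|}w(\gamma)^2=\sum_{\gamma\in\mathcal L_e}\mu(\gamma)s(\gamma)^{1/2}\le2^{-k}.\tag{5}$$

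An internal node has $|w(\gamma)|\le2^k\mu(\gamma)$, so the internal nodes have total absolute weight at most $2^{k+1}$. Each has at most $h$ children, and a child has at most a quarter of its parent's absolute weight. Hence
$$\sum_{\gamma\in\mathcal L_e}|w(\gamma)|\le h2^k.\tag{6}$$

**Step 3: a polynomial that detects disconnection.** Put $z_{e'}=1-x_{e'}/p$ and $z_\gamma=\prod_{e'\in\gamma}z_{e'}$. Define an $h\times h$ matrix $Q=Q(x)$ by
$$Q_{e,e'}=\sum_{\gamma\in\mathcal L_e:\ \operatorname{end}(\gamma)=e'}w(\gamma)z_\gamma ,$$
where the weights in row $e$ are those of the tree for $e$.

Suppose that $x$ does not connect $H$. Let $\phi$ be the indicator of a component of the sampled subgraph, and let $f=\nabla\phi$. Then $f\ne0$, and $f$ vanishes on the sampled edges. So $f(e')=z_{e'}f(e')$ for every edge $e'$. By (3), every internal node satisfies
$$w(\gamma)z_\gamma f(\operatorname{end}(\gamma))=\sum_{e'\notin\gamma}w(\gamma e')z_{\gamma e'}f(e').$$
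Expanding from the root to the leaves gives $f(e)=(Qf)(e)$ for each $e$. Thus $Qf=f$, and the Frobenius norm of $Q$ is at least 1. Therefore
$$\Pr[x\text{ does not connect }H]\le\mathbb E\|Q\|_F^2=\sum_e\ \sum_{\substack{\gamma,\gamma'\in\mathcal L_e\\ \operatorname{end}(\gamma)=\operatorname{end}(\gamma')}}w(\gamma)w(\gamma')\,\mathbb E[z_\gamma z_{\gamma'}].\tag{7}$$

**Step 4: the expectation.** First suppose the bits are fully independent. Each $z_{e'}$ then has mean 0 and variance at most $1/p$. So $\mathbb E[z_\gamma z_{\gamma'}]$ vanishes unless $\gamma'$ is a reordering of $\gamma$, in which case it lies in $[0,p^{-|\gamma|}]$.

A sequence $\gamma$ has at most $k^{|\gamma|}$ reorderings. Using $|ww'|\le(w^2+w'^2)/2$ and (5), the right side of (7) is at most
$$\sum_e\sum_{\gamma\in\mathcal L_e}(k/p)^{|\gamma|}w(\gamma)^2\le h2^{-k}.$$

Now let $x$ be $(2k,\varepsilon,p)$-independent. Each product $z_\gamma z_{\gamma'}$ depends on at most $2k$ bits and has absolute value at most $p^{-2k}$. Its expectation therefore differs from the fully independent value by at most $2\varepsilon p^{-2k}$. By (6), the right side of (7) changes by at most
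$$h\,(h2^k)^2\cdot2\varepsilon p^{-2k}=2\varepsilon h^3(2/p)^{2k}.\qquad∎$$

**Proof of Theorem 1.** Let $k=\lceil cL\rceil$ and $\lambda_0=\lceil2\cdot10^7k/p\rceil$. Choose $c=c(p)$ large enough that $\lambda_0n2^{-k/2}\le\delta/4$. Then choose $\kappa=\kappa(p)$ large enough that, with $\varepsilon=2^{-\kappa L}$,
$$\kappa L\ge2\lambda_0,\qquad\kappa\ge16\lambda_0/k,\qquad 2^{k/2}\cdot2\varepsilon(\lambda_0n)^3(4/p)^{2k}\le\delta/4 .$$

By the Nash-Williams–Tutte theorem [NW, Tu], a $2j$-edge-connected graph has $j$ edge-disjoint spanning trees. So $G$ has $t=\lfloor\lambda/(2\lambda_0)\rfloor\ge1$ edge-disjoint subgraphs $G_1,\dots,G_t$, each a union of $\lambda_0$ edge-disjoint spanning trees. Each $G_i$ is $\lambda_0$-edge-connected and has at most $\lambda_0n$ edges.

Call $G_i$ *bad* if one of its cuts has at most $k/2$ edges in $x$. Obtain $x'$ from $x$ by discarding each edge independently with probability $1/2$. Then $x'$ is $(2k,\varepsilon,p/2)$-independent. Given that $G_i$ is bad, $x'$ fails to connect it with probability at least $2^{-k/2}$. Proposition 7, applied to $x'$, gives
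$$\Pr[G_i\text{ is bad}]\le2^{k/2}\left(\lambda_0n2^{-k}+2\varepsilon(\lambda_0n)^3(4/p)^{2k}\right)\le\delta/2 .$$

By Markov's inequality, with probability at least $1-\delta$ at least half of the $G_i$ are not bad. In that case every cut of $G$ keeps at least $tk/4\ge\lambda k/(16\lambda_0)\ge\lambda/\kappa$ edges. ∎

The resulting seed length is optimal, even among non-explicit distributions.

**Proposition 8.** Let $n\ge3$ and $\lambda\ge1$ be integers, let $m\ge4\lambda n$, and let $\delta<1/3$. Let $D\subseteq[m]$ be generated from $s$ uniform bits and have marginals at most $1/2$. Suppose $D$ connects each $\lambda$-edge-connected $n$-vertex graph with edge set $[m]$ with probability at least $1-\delta$. Then
$$2^s\ge\max\{(n-2)/\delta,\ \log(m/\lambda)\}.$$

*Proof.* Any family of at most $n-2$ disjoint $\lambda$-subsets of $[m]$ occurs among the cuts of one such graph: take a path of $n-1$ bundles of parallel edges.

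By Markov's inequality, at least a third of the seeds omit at least $m/4\ge\lambda n$ elements. Take $n-2$ of these seeds, or all of them if there are fewer. Greedily assign to each a $\lambda$-set that it omits, keeping these sets disjoint. All the chosen seeds fail on the resulting graph. So $\delta\ge\min\{1/3,(n-2)2^{-s}\}$, which gives the first bound.

If $2^{2^s}\le m/\lambda$, then some $\lambda$ elements belong to $D$ for exactly the same seeds. They are all omitted with probability at least $1/2$, and making them a cut gives a contradiction. ∎

## 4. From matroids to graphs

Standard matroid facts can be found in [Ox]. This section proves the following reduction.

**Proposition 9.** Let $N\in\mathcal R$ have at most $m$ elements and cogirth at least $\lambda>0$. There is a family of at most $2m^2$ graphs, each $(\lambda/100)$-edge-connected and with edge set contained in $E(N)$, such that every subset of $E(N)$ that connects all of them spans $N$.

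Call a binary matroid *basic* if it is graphic, cographic, or of rank at most 5. Basic matroids are closed under deletion and under adding loops and parallel elements. They include $R_{10}$, $F_7$ and $F_7^*$.

A *cycle* of a binary matroid is a disjoint union of circuits. Let $M_1,M_2$ be binary matroids on $E_1,E_2$, and put $T=E_1\cap E_2$. Their *sum* is the binary matroid on $E_1\triangle E_2$ whose cycles are the sets $C_1\triangle C_2$ disjoint from $T$, where $C_i$ is a cycle of $M_i$. For $t\in\{0,1,2\}$, it is a *$(t+1)$-sum* if the following hold for $i=1,2$:

- $T$ is empty ($t=0$), a single non-loop ($t=1$), or a 3-element circuit ($t=2$) of $M_i$;
- $T$ contains no cocircuit of $M_i$;
- $|E_i\setminus T|\ge2^t$.

**Decomposition theorem (Seymour [Se]).** *Every non-basic matroid in $\mathcal R$ is a 1-, 2- or 3-sum of two matroids in $\mathcal R$.*

This combines three results of [Se], also proved in [Ox]. A matroid that is not 3-connected is a 1- or 2-sum of matroids isomorphic to minors of it. A 3-connected member of $\mathcal R$ is regular, $F_7$ or $F_7^*$. A regular matroid that is not graphic, cographic or $R_{10}$ is a 1-, 2- or 3-sum of two regular matroids.

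We use it to find a basic piece that meets the rest of the matroid in dimension at most 2. We identify a set of vectors over $\mathbb F_2$ with its matroid.

**Lemma 10.** Let $S\in\mathcal R$ be a set of nonzero vectors spanning an $\mathbb F_2$-space $V$. Let $Z\ne V$ be a subspace with $\dim Z\le2$ and $Z\setminus\{0\}\subseteq S$. Then there are subspaces $U,W$ such that $S\cap U$ is basic and
$$U+W=V,\qquad Z\subseteq W\ne V,\qquad\dim(U\cap W)\le2,\qquad S\subseteq U\cup W .$$

*Proof.* We use induction on $\dim V$. If $S$ is basic, take $U=V$ and $W=Z$.

Otherwise $S$ is a $(t+1)$-sum of some $M_1,M_2\in\mathcal R$. Represent $M_i$ by vectors spanning a space $V_i$, and glue $V_1$ and $V_2$ along the span of $T$. Then $Y=V_1\cap V_2$ has dimension $t$, and its nonzero vectors are exactly those representing $T$.

A subset of $E_1\triangle E_2$ sums to zero exactly when its two parts sum to the same vector of $Y$. So these vectors represent the sum of $M_1$ and $M_2$. They span $V_1+V_2$, because $T$ contains no cocircuit of either $M_i$. Binary representations are unique up to linear isomorphism, so we may assume that these vectors are $S$ and that $V=V_1+V_2$.

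The set $E_i\setminus T$ consists of at least $2^t$ distinct nonzero vectors, so it does not lie in $Y$. Hence $V_1,V_2\ne Y$, and so $V_1,V_2\neq V$. Also $S\subseteq V_1\cup V_2$, which implies $Z\subseteq V_1\cup V_2$. A vector space is not a union of two proper subspaces, so by symmetry we may assume $Z\subseteq V_2$.

The set $S_1=(S\cap V_1)\cup(Y\setminus\{0\})$ represents the simplification of $M_1$, so it lies in $\mathcal R$. Apply induction to $S_1$, $V_1$ and $Y$, obtaining subspaces $U,W_1$ of $V_1$. Put $W=W_1+V_2$.

Since $Y\subseteq W_1$, we have $W\cap V_1=W_1$. Thus $W\ne V$ and $U\cap W=U\cap W_1$. We also have $U+W=V$, $Z\subseteq W$ and $S\subseteq S_1\cup V_2\subseteq U\cup W$. Finally, $S\cap U$ is a subset of $S_1\cap U$, so it is basic. ∎

**Lemma 11.** Let $N\in\mathcal R$ have positive rank and cogirth at least $\lambda>0$. Then $N$ has a basic restriction $N|F$ of positive rank and cogirth at least $\lambda/3$.

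*Proof.* Represent $N$ by vectors spanning $V$. Every proper subspace of $V$ misses at least $\lambda$ elements of $N$. Apply Lemma 10 to the set of distinct nonzero vectors, with $Z=\{0\}$. Put $t=\dim(U\cap W)\le2$. Since $U\not\subseteq W$, we have $\dim U\ge t+1$.

Start with $U_0=U$. While $i\le t$ and $U_i$ has a codimension-one subspace $U_{i+1}$ with fewer than $\lambda/3$ elements of $N$ in $U_i\setminus U_{i+1}$, pass to $U_{i+1}$.

Suppose we reach $U_{t+1}$. Then $U_{t+1}+W$ has dimension at most $\dim U-t-1+\dim W=\dim V-1$. The elements outside it lie in $U\setminus U_{t+1}$, so there are fewer than $\lambda$ of them. This is a contradiction.

So the process stops at some $U_i\ne\{0\}$ with $i\le t$. Let $F$ be the set of elements in $U_i$. Then $N|F$ is basic, and every codimension-one subspace of $U_i$ misses at least $\lambda/3$ elements of $F$. Hence $F$ spans $U_i$, and $N|F$ has cogirth at least $\lambda/3$. ∎

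**Proof of Proposition 9.** We use induction on the rank. For rank zero, take the empty family. Otherwise take $F$ from Lemma 11. We first find at most $2|F|^2$ graphs such that any subset of $F$ connecting them spans $N|F$.

The *bundle* on a set $B$ is the two-vertex graph whose parallel edges are the elements of $B$. A set connects it exactly when it meets $B$.

*Case 1: $N|F$ is graphic.* Use a connected graph representing it. This graph is $(\lambda/3)$-edge-connected.

*Case 2: $N|F$ is the cographic matroid of a graph $\Gamma$.* We may assume $\Gamma$ has no isolated vertices. It has finite girth $g\ge\lambda/3$, and a set spans $N|F$ exactly when it meets every cycle of $\Gamma$. Following [KUW], we use short paths as witnesses. Let $j=\lceil g/4\rceil\ge\lambda/12$.

If $j=1$, use the bundles on the single edges. Otherwise use the bundles on all $j$-edge paths of $\Gamma$. Every cycle contains such a path. Since $2j<g$, each path is determined by its endpoints, so there are at most $2|F|^2$ of them.

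*Case 3: $N|F$ has rank at most 5.* It has at least $\lambda/3$ non-loops and at most 31 parallel classes. Replace $F$ by a parallel class of size at least $\lambda/93$, and use the bundle on it.

Now $N/F\in\mathcal R$ has smaller rank, and its cocircuits are cocircuits of $N$. Add the graphs that induction gives for $N/F$. If $D\cap F$ spans $N|F$ and $D\setminus F$ spans $N/F$, then $D$ spans $N$. The total number of graphs is at most $2|F|^2+2(m-|F|)^2\le2m^2$. ∎

**Proof of Theorem 2.** Suppose the cogirth is at least $10^9k/p$ and $x$ is $(2k,\varepsilon,p)$-independent. By Propositions 7 and 9, $x$ fails to span with probability at most
$$2m^2\left(m2^{-k}+2\varepsilon m^3(2/p)^{2k}\right).$$
This is at most $\delta$ for $k=\lceil\log(4m^3/\delta)\rceil$ and $\varepsilon=2^{-\kappa L}$, when $\kappa=\kappa(p)$ is large enough. This proves part 1.

For part 2, apply part 1 to $M^*$ and the complement of $x$, with $1-p$ in place of $p$. ∎

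## 5. Isolating circuits with a logarithmic seed

### The construction

Let $q$ be the power of two with $1/(12g)<q\le1/(6g)$. Let $\mathbb F$ be the field whose size is the least power of two that is at least $12m$. Regard $[m]$ as a subset of $\mathbb F$, and fix $B\subseteq\mathbb F$ of size $q|\mathbb F|$. For $y=(y',y'')\in\mathbb F^2$, put
$$D_y=\{e\in[m]:y'e+y''\in B\}.$$
For uniform $y$, the events $e\in D_y$ are pairwise independent and have probability $q$.

Let $\eta=10^{-8}$. We need an explicit constant-degree regular graph on $\mathbb F^2$ whose symmetric transition matrix $A$ satisfies $\|A-J\|\le\eta$, where $J$ is the averaging operator. The Margulis–Gabber–Galil graphs are explicit and 8-regular, exist on every square number of vertices, and have nontrivial eigenvalues at most $5\sqrt2$ in absolute value [HLW, Theorem 8.2]. So a constant power of one of them works.

For an even integer $\tau\ge2$, take a random walk $y_0,\dots,y_\tau$ from a uniform starting vertex, and set
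$$D=D_{y_0}\cup\dots\cup D_{y_\tau}.$$
The seed length is $O(\log m+\tau)$, and the marginals are at most $(\tau+1)q$.

**Lemma 12.** Let $C\subseteq[m]$ have size at most $3g/2$. Then $\Pr[D\cap C=\emptyset]>0$. Moreover, for every $(g/1600)$-core $H$ with $E(H)\subseteq[m]\setminus C$,
$$\Pr[D\text{ does not connect }H\mid D\cap C=\emptyset]\le\tfrac43|E(H)|(1-\eta)^\tau .$$

*Proof.* Let $\chi(y)$ be the indicator of $D_y\cap C=\emptyset$, and let $\beta=\mathbb E\chi$. Since $q|C|\le1/4$, we have $\beta\ge3/4$. Inner products of functions on $\mathbb F^2$ are taken with respect to the uniform probability measure.

**Step 1: the probability of avoiding $C$.** Let $R_0$ be multiplication by $\chi$. Then
$$\Pr[D\cap C=\emptyset]=\langle\chi,(R_0AR_0)^\tau\chi\rangle .$$
We have $\|\chi\|^2=\beta$ and $\langle\chi,R_0AR_0\chi\rangle=\langle\chi,A\chi\rangle\ge\beta(\beta-\eta)$. Since $\tau$ is even, the spectral theorem and Jensen's inequality give
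$$\Pr[D\cap C=\emptyset]\ge\beta(\beta-\eta)^\tau>0.\tag{8}$$

**Step 2: a single sample.** Let $\mathcal U\subseteq\mathbb R^{E(H)}$ be the space of all gradients $\nabla\phi$, and let $P$ be the orthogonal projection onto it. By Lemma 6,
$$P_{ee}=\max_{f\in\mathcal U,\ \|f\|=1}f(e)^2\le\frac{270\cdot1600}{g}\le6\cdot10^6q .$$

Let $X_y$ be the diagonal indicator matrix of $D_y\cap E(H)$. Regard $Y_y=q^{-1}PX_yP$ as a positive semidefinite operator on $\mathcal U$. Pairwise independence gives
$$\mathbb E\,Y_y^2=I+\frac{1-q}{q}\,P\operatorname{diag}(P)P\preceq10^7I .$$
For $e\notin C$, it also gives $\Pr[e\in D_y,\ \chi(y)=1]\ge q-|C|q^2\ge3q/4$. Hence $\mathbb E[\chi(y)Y_y]\succeq\frac34I$.

Let $\Pi_y$ be the orthogonal projection of $\mathcal U$ onto $\ker Y_y$. This kernel consists of the $f\in\mathcal U$ that vanish on $D_y$. Since $2s-s^2\le1$ for all real $s$, we have $I-\Pi_y\succeq2tY_y-t^2Y_y^2$ for every $t$. Taking $t=10^{-7}$ gives
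$$\mathbb E[\chi(y)(I-\Pi_y)]\succeq\left(\tfrac32t-10^7t^2\right)I\succeq3\eta I .$$
Therefore
$$\mathbb E[\chi(y)\Pi_y]\preceq(\beta-3\eta)I.\tag{9}$$

**Step 3: the walk.** The operator $R_y=\chi(y)\,\Pi_y\otimes\Pi_y$ is an orthogonal projection on $\mathcal U\otimes\mathcal U$. It satisfies $R_y\preceq\chi(y)\Pi_y\otimes I$, so (9) gives $\|\mathbb ER_y\|\le\beta-3\eta$.

Consider the space of functions $\mathbb F^2\to\mathcal U\otimes\mathcal U$. Let $R$ act pointwise by $R_y$, and let $A$ and $J$ act by averaging over the argument. Both $R$ and $J$ are orthogonal projections, so
$$\|RJR\|=\|JRJ\|=\|\mathbb ER_y\|.$$
It follows that $\|RAR\|\le\beta-2\eta$.

Let $\iota$ be the constant function with value $\sum_iu_i\otimes u_i$, where $(u_i)$ is an orthonormal basis of $\mathcal U$. Then $\|\iota\|^2=\dim\mathcal U\le|E(H)|$, and
$$\mathbb E\Big[\prod_{i=0}^\tau\chi(y_i)\cdot\|\Pi_{y_0}\cdots\Pi_{y_\tau}\|_F^2\Big]=\langle\iota,(RAR)^\tau\iota\rangle\le|E(H)|(\beta-2\eta)^\tau.\tag{10}$$

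If $D$ does not connect $H$, then some nonzero $f\in\mathcal U$ vanishes on $D$. Every $\Pi_{y_i}$ fixes $f$, so the Frobenius norm in (10) is at least 1. Thus (10) bounds the probability that $D$ avoids $C$ and does not connect $H$. Divide by (8), and use $\beta\ge3/4$ and $(\beta-2\eta)/(\beta-\eta)\le1-\eta$. ∎

**Proof of Theorem 3.** Choose an even $\tau=O(\log(m/\delta))$ with $3m^3(1-\eta)^\tau\le\delta$. The seed length and marginals are then as claimed. Let $C$ be the empty set for part 1, and the given circuit for part 2.

We first check that $M/C$ has girth at least $g/4$, by the overlap argument of [KPS]. Every circuit of $M/C$ is a nonempty set $C'\setminus C$, where $C'$ is a circuit of $M$. Since $M$ is binary, $C'\triangle C$ is a nonempty cycle. So
$$2g\le|C'|+|C'\triangle C|=2|C'\setminus C|+|C|,$$
and $|C'\setminus C|\ge g/4$.

Apply Proposition 9 to $N=(M/C)^*$ with $\lambda=g/4$, and then apply Lemma 5 to each resulting graph. We obtain $(g/1600)$-cores with edges in $E\setminus C$ and with at most $2m^3$ edges in total. Any subset of $E\setminus C$ connecting all of them spans $N$.

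Condition on $D\cap C=\emptyset$. By Lemma 12 and a union bound, $D\cap E$ spans $N$ with probability at least $1-\delta$. In that case $E\setminus(D\cup C)$ is independent in $M/C$.

For $C=\emptyset$, this is part 1. If $C$ is a circuit, it follows that $E\setminus D$ has rank $|E\setminus D|-1$ in $M$. So $E\setminus D$ contains exactly one circuit, namely $C$. ∎

## 6. Finding a basis

**Proof of Theorem 4.** Let $M\in\mathcal R$ have ground set $[m]$. Start with $E=[m]$ and $g=1$. While $g\le m$, perform the following round.

1. Enumerate all seeds of the set $D$ from Theorem 3, with parameters $m$, $g$ and $\delta=1/2$. For each seed, query $S=E\setminus D$ and all sets $S-e$ with $e\in S$.
2. Whenever $S$ is dependent and $C_S=\{e\in S:S-e\text{ is independent}\}$ is nonempty, record $C_S$.
3. Delete from $E$ the largest element of every recorded set. Replace $g$ by $\lfloor3g/2\rfloor+1$.

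When $g>m$, output $E$.

There are at most $1+\log_{3/2}m$ rounds. The seed length is $O(\log m)$, so each round takes polynomial time and makes $\mathrm{poly}(m)$ non-adaptive queries.

We show by induction that $E$ spans $M$ and that $M|E$ has girth at least $g$. Both statements hold initially.

If $C_S$ is recorded, then $S$ has rank $|S|-1$, and $C_S$ is its unique circuit. So every deleted element is spanned by smaller elements of the current $E$. By induction along the order of $[m]$, the surviving elements span all the deleted ones. Hence $E$ still spans $M$.

By Theorem 3 applied to $M|E$, every circuit of size at most $3g/2$ is the unique circuit of some queried set $S$. It is therefore recorded and loses an element. This maintains the girth bound.

At termination the girth exceeds $m$, so $E$ is independent as well as spanning. ∎

**Two consequences.** An element that is largest in some circuit never belongs to the greedy basis, so the algorithm outputs exactly the greedy basis. Ordering the elements by weight therefore gives a minimum-weight basis within the same bounds.

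Also, running steps 1 and 2 with $E=[m]$ for all $g\in[m]$ at once lists every circuit of size at most $3/2$ times the girth. So a smallest circuit of a matroid in $\mathcal R$ can be found deterministically with one round of $\mathrm{poly}(m)$ queries. For regular matroids, [CCZ] obtained this with a randomized algorithm.
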